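\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CP{\mathbb{CP}}
\def\dbar{\bar{\partial}}
\def\Ok{O(k^{-1/2})}
\def\dist{\mathrm{dist}}
\def\Jst{J_{\mathrm{st}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]

\title[Quasiholomorphic maps and the local lemma]
{Quasiholomorphic maps to $\CP^2$ and the Lov\'asz local lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Auroux's theorem that a compact symplectic
manifold of any dimension admits quasiholomorphic maps to $\CP^2$, unique in
large degree up to isotopy and cancellation of nodes. All the uniform
transversality conditions come from a single random perturbation, which
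succeeds with positive probability by the Lov\'asz local lemma. This replaces
the effective Sard theorem, the globalization process and the induction over
strata, and it covers one-parameter families at no extra cost.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed symplectic manifold $(X^{2n},\omega)$, $n\ge2$, and a
Hermitian line bundle $L$ with a unitary connection of curvature $-i\omega$.
(If $[\omega]/2\pi$ is not integral, $\omega$ is first replaced by a multiple
of a nearby rational form, as in \cite{A}.) Choose a compatible
almost-complex structure $J$, and let $g$ be the associated metric.

Donaldson used approximately holomorphic sections of $L^{\otimes k}$ to
construct symplectic hypersurfaces \cite{D1} and Lefschetz pencils \cite{D2}.
Three sections give a map to $\CP^2$. In dimension $4$ one obtains branched
coverings \cite{A2,AK}. In general one obtains the \emph{quasiholomorphic
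maps} of Auroux, whose existence and asymptotic uniqueness
\cite[Theorem 4.1]{A} underlie the monodromy invariants of that paper. Our
aim is to prove this theorem more simply.
\medskip

The known proofs of uniform transversality have three layers. An effective
Sard theorem, proved by polynomial approximation, gives transversality on one
ball with only a logarithmic loss. Donaldson's globalization process then
colors the balls and treats the colors in turn, checking that the accumulated
losses are outweighed by Gaussian decay. Finally, both steps are repeated for
each stratum of singular jets. In \cite{A} this requires perturbations
designed for each stratum; in \cite{A3} it is organized by Whitney
quasi-stratifications. One-parameter families need a stronger local theorem.

Auroux observed in \cite{A3,A4} that transversality of a jet amounts to the
next jet avoiding a set of complex codimension greater than $n$, and he used
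this to remove Yomdin's results from the first layer. Mohsen expressed the
theory in terms of limit sections \cite{M1}, and proved an avoidance theorem
for projective manifolds by the methods of Donaldson and Auroux \cite{M2}.
These are the works closest to ours, and we use both points of view.
Polynomial approximation and the induction over colors remain part of the
method, up to the recent treatment of Riemann surfaces in \cite{HX}.
\medskip

We dispense with all three layers by adding localized sections everywhere at
once, with independent random coefficients. At a given point, the jet comes
within $\eta$ of a set of codimension $n+1$ with probability
$O(\eta^{2n+2})$. So the probability that this happens somewhere in a small
ball, at some time $t\in[0,1]$, is $O(\eta)$. Up to a negligible error, this
event involves only the $O(|\log\eta|^{2n})$ nearest coefficients. The
Lov\'asz local lemma then says that all these events can be avoided together.
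Since nothing is iterated, no losses accumulate, and a crude volume estimate
is enough. Random approximately holomorphic sections were studied by Shiffman
and Zelditch \cite{SZ}, but to our knowledge the local lemma has not been used
for this purpose.

The theorem also asks for exact compatibility conditions, for which \cite{A}
refers to \cite{A2,AK}. We prove them in full. The plan, which is to make the
map holomorphic near finitely many points and to correct its derivative along
the critical curve, is that of \cite[\S4]{A2}. We carry it out by explicit
formulas which leave unchanged a map that already satisfies the conditions,
so that they also give uniqueness. No earlier result on estimated
transversality is used. Apart from Sard's theorem and elliptic regularity, we
quote only the local lemma, Lelong's volume inequality, the
Newlander--Nirenberg theorem and H\"ormander's $L^2$ estimate.

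The theorem is stated in \S2. Transversality is obtained in \S3 and
compatibility in \S4, and the proof is assembled in \S5.

\section{Quasiholomorphic maps}

All objects depend on a large integer $k$, which we omit from the notation.
Norms and distances refer to the metric $kg$. A \emph{constant} is
independent of $k$, of the point considered, and of the parameter $t$ when
there is one. The notation $\Ok$ stands for a bound $C_jk^{-1/2}$ on the
$C^j$ norm, for every $j$.

A section $s$ of $\C^m\otimes L^{\otimes k}$ is \emph{asymptotically
holomorphic} if each of its $C^j$ norms is bounded by a constant and
$\dbar s=\Ok$. A section of a bundle is \emph{$\gamma$-transverse to $0$} if,
wherever its norm is at most $\gamma$, its covariant derivative has a right
inverse of norm less than $\gamma^{-1}$.

For $s=(s^0,s^1,s^2)$ we write $f=(s^0\!:\!s^1\!:\!s^2)$ and
$\phi=\pi\circ f$, where $\pi(x\!:\!y\!:\!z)=(x\!:\!y)$. Here is Definition
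3.2 of \cite{A}, with its conditions regrouped.

\begin{defn}
The maps $f$ defined by asymptotically holomorphic sections $s$ of
$\C^3\otimes L^{\otimes k}$ are \emph{quasiholomorphic} if there are
constants $\gamma,\delta>0$ and almost-complex structures $\tilde J=J+\Ok$,
used to define $\partial$ and $\dbar$, with the following properties.
\begin{itemize}
\item[(T1)] $s^0$, $(s^0,s^1)$ and $s$ are $\gamma$-transverse to $0$.
\item[(T2)] $|\nabla f|\ge\gamma$, and
$\mathrm{Jac}(f)=\bigwedge^2\partial f$ is $\gamma$-transverse to $0$. Its
zero set is the \emph{critical curve} $R$.
\item[(T3)] $\partial(f_{|R})$ and $\partial(\phi_{|R})$ are
$\gamma$-transverse to $0$ over $R$.
\item[(H)] The set $F$ of \emph{special points}, that is, of points of $R$
where $\partial(\phi_{|R})=0$ or $s^0=0$, is finite. On its
$\delta$-neighborhood $\tilde J$ is integrable and $f$ is holomorphic.
Outside its $2\delta$-neighborhood $\tilde J=J$.
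\item[(K)] Along $R$, $\dbar f$ vanishes on $K=\mathrm{Ker}\,\partial f$.
\item[(P)] The curve $f_{|R}$ is injective apart from transverse double
points (\emph{nodes}). Its nodes, cusps and tangencies lie in distinct fibers
of $\pi$, none of which is $\pi^{-1}(0\!:\!1)$.
\end{itemize}
The \emph{cusps} are the zeros of $\partial(f_{|R})$. They are among the
zeros of $\partial(\phi_{|R})$, whose other zeros are the \emph{tangencies}.
\end{defn}

In the numbering of \cite{A}, (T1) is $(1),(5),(8)$; (T2) is $(2),(3)$; (T3)
is $(4),(6)$; (H) is $(0),(4'),(6'),(8')$; (K) is $(3')$; and (P) is $(7)$.
As in \cite[\S4.1]{A}, condition (T2) is imposed off the zero set of $s$, and
transversality of $\mathrm{Jac}(f)$ refers to the $n-1$ minors of
$\partial f$ through an entry which is bounded from below. The curve $R$
carries the complex structure obtained by projecting $\tilde J$ to $TR$ and
normalizing, and $\partial(f_{|R})$ is viewed as a form with values in the
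line bundle $\mathrm{Im}\,\partial f$.

\begin{thm}[Auroux \cite{A}]\label{main}
For $k\gg0$ there exist asymptotically holomorphic sections of
$\C^3\otimes L^{\otimes k}$ which define quasiholomorphic maps.

Any two such sequences, for compatible structures $J_0$ and $J_1$, are joined
for $k\gg0$ by a continuous family of sections, asymptotically holomorphic
for a path $J_t$. This family satisfies {\rm(T1)--(T3)}, {\rm(H)} and
{\rm(K)} for every $t$, with uniform constants. It satisfies {\rm(P)} except
at finitely many values of $t$, where pairs of nodes of opposite signs are
created or cancelled.
\end{thm}

The structures $\tilde J_t$ will also be continuous in $t$. The two given
sequences may have different radii $\delta$, so $\delta$ varies along the
family, between two positive constants.

\section{Uniform transversality}

Let $(J_t)_{t\in[0,1]}$ be a smooth path of compatible structures. A
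\emph{regular family} is a continuous, piecewise smooth path of sections
$s_t$, asymptotically $J_t$-holomorphic uniformly in $t$, such that each $C^j$
norm of $ds_t/dt$ is bounded by a constant. The metrics associated to the
$J_t$ are uniformly equivalent, and in \S\S3.1--3.2 any one of them may be
used to measure distances.

\subsection{Localized sections and jets}

Fix the exponential map of an auxiliary metric. A \emph{standard chart} $z$
at $x$ is the inverse of $\exp_x$, followed by a unitary identification of
$(T_xX,J,kg)$ with $\C^n$. Let $\mathbf e$ be a unit section of
$L^{\otimes k}$ which is parallel along the rays of the chart. We represent
sections by functions, using the frame $e^{-|z|^2/4}\mathbf e$.

For $|z|\le2k^{1/6}$, Taylor's formula shows that $J$ and $k\omega$ differ
from the standard structures $\Jst$ and $\omega_{\mathrm{st}}$ by at most
$Ck^{-1/2}(1+|z|)$, and likewise for their derivatives. Integrating the
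curvature along rays, we find that the connection form in the frame
$\mathbf e$ is $\frac14\sum(z_jd\bar z_j-\bar z_jdz_j)$, with an error at
most $Ck^{-1/2}(1+|z|)^2$ in the same sense. For this model connection and
$\Jst$, the frame $e^{-|z|^2/4}\mathbf e$ is holomorphic.

Let $\mathcal P$ be the space of polynomial maps $\C^n\to\C^m$ of degree at
most $\ell$, with a norm invariant under $U(n)\times U(1)$. Let $\beta$ be a
cut-off function equal to $1$ on $[0,1]$ and to $0$ beyond $2$. For
$P\in\mathcal P$, Donaldson's localized section \cite{D1} is
$$\sigma_x(P)=\beta(k^{-1/6}|z|)\,P(z)\,e^{-|z|^2/4}\,\mathbf e .$$
The Gaussian factor absorbs the errors above, as well as those due to the
cut-off. Hence
\begin{equation}\label{decay}
|\nabla^j\sigma_x(P)|+k^{1/2}|\nabla^j\dbar\sigma_x(P)|
\le C_j\,|P|\,e^{-d(x,\cdot)} .
\end{equation}
For a path $J_t$ we choose the unitary identifications smoothly in $t$. Then
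$|\nabla^j\frac{d}{dt}\sigma_{x,t}(P)|$ satisfies the same bound.

The \emph{jet} $js(x)\in\mathcal P$ is the part not involving $\bar z$ of the
Taylor polynomial of degree $\ell$ of $s$, in a standard chart at $x$. It is
well defined up to $U(n)\times U(1)$, and its terms are the $(1,0)$ parts of
the symmetrized covariant derivatives of $s$. So, in local unitary frames
with bounded derivatives, the jet of a regular family is a bounded and
uniformly Lipschitz function of $(x,t)$. Since $j\sigma_p(P)(p)=P$, there is
a constant $\rho>0$ such that
\begin{equation}\label{frame}
P\mapsto j\sigma_p(P)(x)\ \text{ has an inverse of norm at most $2$ if }
d(x,p)\le\rho .
\end{equation}

\subsection{Avoiding a subvariety}

We use two classical facts.

The first is the \emph{Lov\'asz local lemma} (\cite{EL}; see
\cite[Corollary 5.1.2]{AS}). Consider finitely many events, each of
probability at most $\mathsf p$, and each mutually independent of all the
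others except at most $\mathsf d$ of them. If $e\,\mathsf p(\mathsf d+1)\le1$,
then with positive probability none of them occurs.

The second is a volume estimate. If $\Sigma\subset\mathcal P$ is an algebraic
set of codimension at least $n+1$, and $\mathcal Q\subset\mathcal P$ is
bounded, then
\begin{equation}\label{tube}
\mathrm{vol}\,\{P\in\mathcal Q:\ \dist(P,\Sigma)\le\eta\}\le C\eta^{2n+2}
\qquad(0<\eta\le1).
\end{equation}
Indeed, a component of $\Sigma$ of dimension $d$ has locally finite
$2d$-dimensional volume. By Lelong's inequality \cite[Ch.~III]{De}, it meets
any ball of radius $\eta$ centered on it in volume at least
$\pi^d\eta^{2d}/d!$. So a bounded part of it contains only $O(\eta^{-2d})$
points at mutual distances $\ge 2\eta$, and is covered by that many balls of
radius $2\eta$. This gives (\ref{tube}).

\begin{prop}\label{avoid}
Let $\Sigma\subset\mathcal P$ be an algebraic set of codimension at least
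$n+1$, invariant under $U(n)\times U(1)$. Let $s_t$ be a regular family, and
let $0<\epsilon\le1$. Then there are a constant $\eta>0$ and a regular family
$v_t$, whose bounds do not depend on $\epsilon$, such that for $k\gg0$
$$\dist\bigl(j(s_t+\epsilon v_t)(x),\Sigma\bigr)\ge\eta
\qquad\text{for all }(x,t)\in X\times[0,1].$$
\end{prop}

\begin{proof}
Let $\Lambda\subset X$ be a maximal set of points at mutual distances
$\ge\rho$. The balls $B(p,\rho)$, $p\in\Lambda$, cover $X$. By comparison of
volumes, a ball of radius $N$ contains at most $C(1+N)^{2n}$ points of
$\Lambda$. Choose $P_p$, $p\in\Lambda$, independently and uniformly in the
unit ball of $\mathcal P$, and set
$$v_t=\sum_{p\in\Lambda}\sigma_{p,t}(P_p).$$
By (\ref{decay}), $v_t$ is a regular family, with bounds independent of the
$P_p$. In particular the distance to be estimated is an $M$-Lipschitz
function of $(x,t)$, for a constant $M$. Below, $C$ may depend on $\epsilon$
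but not on $\eta$.

{\bf Step 1.} Let $N=3\log(1/\eta)$, and let $v^p_t$ be the part of the sum
coming from points within distance $N$ of $p$. On $B(p,\rho)$ we have
$|jv_t-jv_t^p|\le Ce^{-N/2}\le\eta$, if $\eta$ is small. Choose an
$\eta$-dense subset $G_p$ of $B(p,\rho)\times[0,1]$ with at most
$C\eta^{-2n-1}$ points. Let $E_p$ be the event that
\begin{equation}\label{bad}
\dist\bigl(j(s_t+\epsilon v^p_t)(x),\Sigma\bigr)\le(M+2)\eta
\end{equation}
for some $(x,t)\in G_p$. If no $E_p$ occurs, the conclusion holds.

{\bf Step 2.} Fix $(x,t)\in G_p$ and all the coefficients except $P_p$. By
(\ref{frame}), the jet in (\ref{bad}) is an affine function of $P_p$ with
bounded inverse. So it has bounded density, and it stays in a fixed bounded
set. By (\ref{tube}), the inequality (\ref{bad}) has probability at most
$C\eta^{2n+2}$. Summing over $G_p$ gives $\mathrm{Prob}(E_p)\le C\eta$.

{\bf Step 3.} The event $E_p$ depends only on the coefficients within
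distance $N$ of $p$. It is therefore mutually independent of the events $E_q$
with $d(p,q)>2N$, that is, of all but $CN^{2n}$ of the others. The local
lemma applies as soon as $C\eta\,(\log(1/\eta))^{2n}\le1$. This holds for a
small $\eta$ independent of $k$.
\end{proof}

\begin{rem}
For $m=\ell=1$ and $\Sigma=\{0\}$, this is Donaldson's theorem on uniformly
transverse sections \cite{D1}, together with its one-parameter version.
\end{rem}

\subsection{Generic jets and limits}

From now on $m=\ell=3$. Let $u$ be a holomorphic germ $(\C^n,0)\to\C^3$, and
define $f$ and $\phi$ from $u$ as before. We call $u$ \emph{generic} if:
\begin{itemize}
\item[(a)] $u^0$, $(u^0,u^1)$ and $u$ are transverse to $0$ at the origin;
\item[(b)] if $u(0)\ne0$ and $df(0)$ is not surjective, then $df(0)\neq0$,
the Jacobian vanishes transversely along a curve $R$, and $d(\phi_{|R})$ has
at most a simple zero at the origin.
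\end{itemize}
By (a), $f$ is a submersion near a common zero of $u^0$ and $u^1$, wherever
it is defined. So $\phi$ is defined in (b). Genericity is an open condition
on the $3$-jet. It is invariant under coordinate changes and under
multiplication by a nowhere vanishing function.

\begin{lem}\label{codim}
The non-generic jets form an algebraic set $\Sigma\subset\mathcal P$ of
codimension at least $n+1$.
\end{lem}

\begin{proof}
The set is constructible and closed, hence algebraic. The jets at which $l$
given components vanish and have dependent differentials have codimension
$l+\max(n-l+1,0)\ge n+1$. This deals with (a).

For (b) we may assume, by symmetry, that $u^0(0)\ne0$. The jets of $u^0$ and
of $h=(u^1/u^0,u^2/u^0)$ are then coordinates on the space of jets. We place
the jets violating (b) in irreducible varieties of codimension $n$, each of
which also contains a jet satisfying (b). As (b) is open, this is enough.

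The condition $dh^1(0)=0$ defines a linear space of codimension $n$, and
$h=(z_1^2+\dots+z_n^2,\,z_n)$ belongs to it and satisfies (b).

Now fix $h^1$ with $dh^1(0)\ne0$, and take coordinates
$(y,w)\in\C^{n-1}\times\C$ with $w=h^1-h^1(0)$. The critical set is
$\{\partial_yh^2=0\}$. Where $\partial_y^2h^2$ is invertible it is a graph
over $w$, and (b) holds. So (b) can fail only if $\partial_yh^2(0)=0$ and
$\det\partial_y^2h^2(0)=0$. Singular symmetric matrices form an irreducible
hypersurface, so these jets of $h^2$ form an irreducible variety of
codimension $n$. It contains $h^2=y_1^3+y_1w+y_2^2+\dots+y_{n-1}^2$, which
satisfies (b).
\end{proof}

We say that asymptotically holomorphic sections, or families of them, are
\emph{uniformly generic} if $\dist(js(x),\Sigma)$ is bounded below by a
positive constant for $k\gg0$. This property survives changes of size $\Ok$.

To exploit it we use Mohsen's limit sections \cite{M1}. Let $k\to\infty$
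along a subsequence, and choose for each $k$ a value of $t$ and a standard
chart. By Ascoli's theorem, a subsequence of the functions representing $s$
converges in $C^\infty_{\mathrm{loc}}$ to a holomorphic map $u:\C^n\to\C^3$.
We call $u$ a \emph{limit} of $s$. The limits form a compact set. Moving the
centers of the charts by bounded distances changes $u$ by an affine change of
variable and a nowhere vanishing factor.

\begin{lem}\label{limits}
The following are equivalent: {\rm(i)} $s$ is uniformly generic; {\rm(ii)}
all limits of $s$ are generic at every point; {\rm(iii)} {\rm(T1)--(T3)} hold
for some $\gamma>0$ and $k\gg0$, for any given $\tilde J=J+\Ok$.
\end{lem}

\begin{proof}
By moving the centers, it suffices to test (ii) at the origin. The jets at
the centers converge to the jet of $u$, and $\Sigma$ is closed, so (i) and
(ii) are equivalent.

Suppose that a sequence of sections has uniformly bounded derivatives in the
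charts. Then it is $\gamma$-transverse to $0$ for some $\gamma$ if and only
if all its limits are transverse to $0$ at the origin. One direction is a
passage to the limit. For the other, center the charts at points where
$\gamma$-transversality fails, with $\gamma\to0$. This shows that (T1) is
equivalent to (a) for all limits.

Assume (a). If $u(0)=0$, both singular values of $\partial f$ tend to
infinity at points converging to the origin, so such points play no role in
(T2) or (T3). If $u(0)\ne0$, the maps $f$ converge smoothly near the origin.
The same principle then identifies (T2) with the first two requirements of
(b). Given these, the curves $R$ converge smoothly to the critical curve of
the limit, by the implicit function theorem. The principle now identifies the
transversality of $\partial(\phi_{|R})$ with the last requirement of (b).
Finally, in a limit, $d(\phi_{|R})=d\pi\circ d(f_{|R})$. Hence $d(f_{|R})$
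also has at most simple zeros, which gives the rest of (T3).
\end{proof}

Let $s$ be uniformly generic. We record two consequences, also obtained by
passing to limits.
\begin{itemize}
\item[(L1)] The curve $R$ is symplectic and has a tubular neighborhood of
constant radius. Along $R$, the bundles $TR$ and $K$ have bounded derivatives
of all orders, and $|s|$ is bounded from below.
\item[(L2)] In the charts, $F$ converges on compact sets to the set of
special points of the limit. Indeed, the latter are isolated zeros of
holomorphic functions on a curve, so they persist under small perturbations.
In particular, changing $s$ or $\tilde J$ by $\Ok$ moves $F$ by $o(1)$ in the
Hausdorff distance. Moreover, at any fixed distance from $F$, the angle
between $TR$ and $K$ is bounded from below.
\end{itemize}

\section{The compatibility conditions}

All the modifications in this section have size $\Ok$, so they preserve
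(T1)--(T3). For an endomorphism $A=J+\Ok$ of $TX$ we set
$[A]=A(-A^2)^{-1/2}$. This is an almost-complex structure of the form
$J+\Ok$, and it equals $A$ wherever $A^2=-1$.

\subsection{Holomorphicity near the special points}

\begin{defn}
A pair $(s,J')$ is \emph{prepared} if $s$ is uniformly generic, $J'=J+\Ok$ is
an almost-complex structure, and, on a neighborhood of $F$ of constant
radius, $J'$ is integrable and $f$ is $J'$-holomorphic.
\end{defn}

Here $R$, $K$ and $F$ are defined using $J'$. By Lemma \ref{limits}, a
quasiholomorphic map gives a prepared pair $(s,\tilde J)$.

\begin{prop}\label{prepare}
Let $s_t$ be a uniformly generic regular family. There is a smooth path of
prepared pairs, with uniform constants, whose sections differ by $\Ok$ from a
reparametrization of $s_t$. If $s_0$ and $s_1$ belong to given prepared
pairs, the path can be chosen to join these pairs.
\end{prop}

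We need two lemmas. The first one allows for special points that are very
close to each other, which Definition 2.1 does not exclude.

\begin{lem}\label{balls}
Let $s$ be uniformly generic, and let $r_*>0$. There is a constant $r_0>0$
such that, for $k\gg0$, the set $F$ is covered by balls $B(x_\nu,r_\nu)$ with
$x_\nu\in F$ and $r_0\le r_\nu\le r_*$, for which the balls
$B(x_\nu,20r_\nu)$ are disjoint. On each of the latter, some component $s^a$
is bounded from below.
\end{lem}

\begin{proof}
For a limit, $\phi_{|R}$ has local degree at most $2$. So, near the origin,
all nearby limits have at most one critical point of $\phi_{|R}$ and at most
two points of $R$ above $(0\!:\!1)$. By compactness we may decrease $r_*$ so
that no limit has more than three special points in $\{|z|\le r_*\}$. By
(L1), the last assertion also holds when $r_*$ is small.

Let $r_0=r_*/50^3$, and take a maximal subset of $F$ with mutual distances
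$\ge r_0$. By (L2), for $k\gg0$ no ball of radius $r_*$ contains four of its
points. Start with the balls of radius $r_0$ around these points. Whenever
$B(x,20r)$ meets $B(x',20r')$, with $r'\le r$, replace $B(x,r)$ and
$B(x',r')$ by $B(x,50r)$, which contains both. A ball formed from $l$ points
has radius at most $50^{l-1}r_0$. The first ball formed from four or more
points would have radius at most $50^3r_0=r_*$, which is impossible. So the
process ends with the required balls.
\end{proof}

\begin{lem}\label{hormander}
Let $J'=\Jst+\Ok$ be integrable on a ball $U=\{|z|<r\}$, with $r$ between two
positive constants. Let $\Pi$ be the orthogonal projection of $L^2(U)$ onto
the $J'$-holomorphic functions. If $h$ is bounded and $\dbar_{J'}h=\Ok$ on
$U$, then $h-\Pi h=\Ok$ on $\{|z|<0.9r\}$.
\end{lem}

\begin{proof}
We use H\"ormander's estimate (\cite{H}; \cite[Theorem VIII.6.5]{De}) in the
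following form. Let $(U,\Omega)$ be a K\"ahler manifold with a smooth
plurisubharmonic exhaustion, and let $\psi$ be a smooth function with
$i\partial\dbar\psi+\mathrm{Ric}(\Omega)\ge\Omega$. Then every
$\dbar$-closed $(0,1)$-form $\alpha$ in $L^2(e^{-\psi})$ equals $\dbar v$,
for some $v$ with $\int|v|^2e^{-\psi}\le\int|\alpha|^2e^{-\psi}$.

By the Newlander--Nirenberg theorem, $(U,J')$ is a complex manifold. For
$k\gg0$ the form $\Omega=i\partial\dbar|z|^2$ is K\"ahler and $\Ok$-close to
a flat one. So the hypotheses hold, with the exhaustion $-\log(r^2-|z|^2)$
and $\psi=2|z|^2$. Taking $\alpha=\dbar h$ gives
$\|h-\Pi h\|_{L^2}\le Ck^{-1/2}$. Interior estimates for the elliptic
operator $\dbar_{J'}$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prepare}]
{\bf Step 1.} Let $s$ be uniformly generic, and let $J'=J+\Ok$. Suppose we
are given balls as in Lemma \ref{balls}, except that $F$ need only lie in the
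union of the $B(x_\nu,2r_\nu)$ and need not contain the $x_\nu$. Suppose also
that each $B(x_\nu,10r_\nu)$ carries coordinates $w=z+\Ok$, where $z$ is a
standard chart at $x_\nu$.

Let $\beta_\nu$ be a cut-off function equal to $1$ on $B(x_\nu,4r_\nu)$ and
supported in $B(x_\nu,6r_\nu)$. Let $\Pi$ be the projection onto holomorphic
functions of $w$ on $\{|w|<8r_\nu\}$. With $h=s/s^a$, set
\begin{equation}\label{glue}
\hat s=s+\beta_\nu\,s^a\,(\Pi h-h),\qquad
\hat J=\bigl[(1-\beta_\nu)J'+\beta_\nu\,w^*\Jst\bigr]
\end{equation}
on each ball, and change nothing elsewhere. By Lemma \ref{hormander}, applied
to $\Jst$ in the coordinates $w$, we have $\hat s=s+\Ok$. On
$B(x_\nu,4r_\nu)$ the structure $\hat J$ is integrable and $\hat f$ is
holomorphic. By (L2) the new special points lie in the balls
$B(x_\nu,3r_\nu)$. So $(\hat s,\hat J)$ is prepared.

The result depends smoothly on $(s,J',w)$. If $w$ and $f$ are already
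$J'$-holomorphic on the balls, then $(\hat s,\hat J)=(s,J')$.

{\bf Step 2.} \emph{Two prepared pairs $(s,J')$ and $(s',J'')$ with
$s'-s=\Ok$ are joined by a path of prepared pairs.} Apply Lemma \ref{balls},
with $r_*$ so small that both pairs are holomorphic on the balls
$B(x_\nu,20r_\nu)$. Lemma \ref{hormander}, applied to the components of $z$,
gives $J'$-holomorphic coordinates $w'$ and $J''$-holomorphic coordinates
$w''$ on $B(x_\nu,10r_\nu)$, both of the form $z+\Ok$. Now apply
(\ref{glue}) to
$$(1-\tau)s+\tau s',\qquad[(1-\tau)J'+\tau J''],\qquad(1-\tau)w'+\tau w''$$
for $\tau\in[0,1]$. At the two ends nothing is changed.

{\bf Step 3.} Fix $t_0$, and choose balls for $s_{t_0}$. There is an interval
around $t_0$, independent of $k$, on which $F_t$ stays in the union of the
$B(x_\nu,2r_\nu)$ for $k\gg0$. This follows from (L2), because $s_t$ and
$s_{t_0}$ have the same limits when $k\to\infty$ and $t\to t_0$. Shrink the
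interval if necessary, and apply (\ref{glue}) to $(s_t,J_t)$, taking for $w$
standard charts for $J_t$. This gives a path of prepared pairs over the
interval.

Cover $[0,1]$ by finitely many such intervals. By Step 2, the resulting paths
can be joined to each other, and to the given pairs at the ends. A
reparametrization makes the concatenation smooth.
\end{proof}

\subsection{General position of the critical curve}

\begin{lem}\label{inj}
For a prepared pair, the curve $c=f_{|R}$ is injective on every ball of a
certain constant radius.
\end{lem}

\begin{proof}
Otherwise, center the charts at pairs of points with the same image whose
distance tends to $0$. The limit then satisfies $c'(0)=0$. Since $c'$ takes
values in the line bundle $\mathrm{Im}\,df$, so does $c''(0)$. By (b) we have
$d\pi(c''(0))\ne0$, and therefore $d\phi(0)\ne0$.

Take $w=\phi-\phi(0)$ as a coordinate, so that $f=(w,h(y,w))$ and
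$R=\{\partial_yh=0\}$. Choose a parameter $\zeta$ on $R$ with $w=\zeta^2$.
The tangent vector $(v,0)$ to $R$ at the origin satisfies
$\partial_y^2h\cdot v=0$. The matrix $(\partial_y^2h,\partial_w\partial_yh)$
is surjective and its first block is symmetric, so
$b=v\cdot\partial_w\partial_yh\ne0$. Along $R$ we have
$dh=\partial_wh\,dw$ and $\partial_wh=b_0+b\zeta+O(\zeta^2)$. Hence
$$h(\zeta)-h(-\zeta)=\tfrac43\,b\,\zeta^3+O(\zeta^5).$$

The origin is a special point of the limit. By (L2), the approximating maps
are holomorphic on a fixed ball, in coordinates which converge to $z$ by
Lemma \ref{hormander}. The same computation applies to them, at the nearby
critical point of $\phi_{|R}$, with $|b|$ bounded from below and a uniform
remainder. So their critical curves are mapped injectively on a fixed ball, a
contradiction.
\end{proof}

\begin{prop}\label{position}
Let $(s_t,J'_t)$ be a smooth path of prepared pairs. There are a constant
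$r_0>0$ and a smooth family $s'_t=s_t+\Ok$ such that:
\begin{itemize}
\item[(i)] on the $r_0$-neighborhood of $F_t$, the map $f'_t$ is locally the
composition of $f_t$ with a biholomorphism;
\item[(ii)] the restriction of $f'_t$ to the critical curve $R_t$ of $f_t$
satisfies {\rm(P)}, except at finitely many $t$, where pairs of nodes of
opposite signs are created or cancelled.
\end{itemize}
If {\rm(P)} holds for $f_0$ and $f_1$, we can take $s'_0=s_0$ and $s'_1=s_1$.
\end{prop}

\begin{proof}
We fix $k$ and apply Sard's theorem to a finite-dimensional family of
perturbations.

{\bf Step 1.} Choose finitely many functions $\chi_\alpha(t,x)$ with no
common zero on $\bigcup_t\{t\}\times R_t$, and with two further properties.
First, $\chi_\alpha(t,\cdot)$ is supported in a ball on which $f_{t|R_t}$ is
injective and a component $s_t^a$, $a=a(\alpha)$, does not vanish. Second,
$\chi_\alpha(t,\cdot)$ is locally constant on the $r_0$-neighborhood of
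$F_t$. Near a given $t_0$, we take the functions $\beta_\nu$ associated to
Lemma \ref{balls}, with $r_*$ small enough for Lemma \ref{inj} to apply,
together with small bump functions at the points of $R_{t_0}$ outside the
balls $B(x_\nu,4r_\nu)$. We multiply these by a bump function of $t$ and use
the compactness of $[0,1]$.

Let $\Psi_\alpha$ be a polynomial vector field of degree at most $7$ on the
affine plane of $\C^3$ where the $a$-th coordinate is $1$. Set
$$s'_t=s_t+\sum_\alpha\chi_\alpha\,s_t^a\,\Psi_\alpha(s_t/s_t^a),
\qquad c=f'_{t|R_t}.$$
We take $\Psi=(\Psi_\alpha)$ so small that $s'_t-s_t$ has $C^k$ norm at most
$1/k$. This difference is then $\Ok$, and (i) holds. For small $\Psi$, the
double points of $c$ stay away from the diagonal: near the cusps by (i) and
Lemma \ref{inj}, and elsewhere because $c$ is an immersion. The cusps and
tangencies are the non-degenerate critical points $q$ of $\pi\circ c$, so
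they depend smoothly on $(\Psi,t)$.

{\bf Step 2.} Let $x_1,\dots,x_l$ be distinct points of $R_t$, with $l\le4$.
Choose $\alpha$ with $\chi_\alpha(t,x_1)\ne0$. Those $x_i$ which lie in the
support of $\chi_\alpha$ have distinct images under $f_t$. A polynomial of
degree $7$ can have any $1$-jet at one of these images and zero $1$-jet at
the others. Hence, by varying $\Psi_\alpha$, and without moving the $1$-jets
of $c$ at $x_2,\dots,x_l$ to first order, we can
\begin{itemize}
\item move $c(x_1)$ in any direction; or
\item if $x_1$ is not a cusp, fix $c(x_1)$ and move $dc(v)$ in any direction,
for a given non-zero $v\in T_{x_1}R_t$.
\end{itemize}
Note also that a critical point $q$ is stationary when the $1$-jet of $c$ at
$q$ is, and that the first variation of the critical value $\pi(c(q))$ can be
computed with $q$ held fixed.

It follows that each of the following configurations is defined by equations
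which are submersive in $\Psi$:
\begin{enumerate}
\item a triple point of $c$;
\item a coincidence $c(q)=c(y)$ with $y\neq q$;
\item two double points or critical points, with disjoint preimages, in the
same fiber of $\pi$; or one such point above $(0\!:\!1)$;
\item a double point $c(x)=c(y)$ with $dc(v)\in dc(T_yR_t)$ for a chosen
local non-vanishing vector field $v$ near $x$, neither point being a cusp.
\end{enumerate}
In each case the number of real equations exceeds by $2$ the number of real
unknowns describing the points. As $t$ adds only one unknown, for almost
every $\Psi$ none of these configurations occurs at any $t$. We use (4) only
near points where the two tangent planes coincide, with countably many
choices of $v$, in order to exclude such points.

{\bf Step 3.} The equation $c(x)=c(y)$ is also submersive in $\Psi$. So, for
almost every $\Psi$, the triples $(t,x,y)$ with $x\ne y$ which satisfy it
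form a compact smooth curve $\Gamma$. Let $\Delta$ be the real $4\times4$
determinant of $(dc(x),-dc(y))$. A double point is transverse when
$\Delta\ne0$, and its sign is that of $\Delta$.

At a zero of $\Delta$ the matrix has rank $3$, by Step 2. Its kernel is
spanned by a vector $(v,v')$ with $v\neq0$, and moving $dc(v)$ out of its
image changes $\Delta$ to first order. So, for almost every $\Psi$, the
function $\Delta$ has only simple zeros on $\Gamma$. By Cramer's rule,
$dt_{|\Gamma}$ is the product of $\Delta$ with a nowhere vanishing form. The
zeros of $\Delta$ are therefore non-degenerate extrema of $t$ on $\Gamma$, at
which two nodes of opposite signs appear or disappear. This proves (ii).

If (P) holds at the ends, replace $\Psi$ by $t(1-t)\Psi$. The argument
applies for $0<t<1$. Near the ends (P) persists for small $\Psi$, since it is
an open condition when the double points stay away from the diagonal.
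\end{proof}

\subsection{Correction along the critical curve}

It remains to restore $J$ away from the special points and to achieve (K).
One formula does both, without moving the curve just put in general position.

\begin{prop}\label{correct}
Let $(s,J')$ be prepared, with critical curve $R$, and let $s'=s+\Ok$ satisfy
{\rm(i)} of Proposition \ref{position}. For every small constant $\lambda>0$
there are $\tilde s=s'+\Ok$ and $\tilde J$ satisfying {\rm(T1)--(T3)},
{\rm(K)}, and {\rm(H)} with $\delta=\lambda$. The critical curve of
$\tilde f$ is $R$, and $\tilde f=f'$ on $R$. The construction is continuous
in $\lambda$ and along paths.

If $s'=s$, and $(s,J')$ already satisfies {\rm(K)} and {\rm(H)} with
$\delta=\delta_0$, then every $\lambda\in(0,2\delta_0]$ is allowed, with
$\delta=\min(\lambda,\delta_0)$. For $\lambda=2\delta_0$ the result is
$(s,J')$ itself.
\end{prop}

\begin{proof}
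Let $K=\mathrm{Ker}\,\partial f$ along $R$, and let $F'$ be the special set
of $(s',J')$. It lies within $o(1)$ of $F$, where $f'$ is holomorphic with
critical curve $R$. So it consists of isolated zeros of holomorphic functions
on $R$, and it is finite and varies continuously along paths. Write $U_r$ for
its $r$-neighborhood. We have $df'_{|K}=\Ok$. If $\lambda$ is small, then on
$U_{2\lambda}$ the structure $J'$ is integrable, $f'$ is holomorphic, and
$df'_{|K}=0$.

Smoothing a function of $d(\cdot,F')$ gives a cut-off $\beta$ which equals
$1$ on $U_{3\lambda/2}$, is supported in $U_{2\lambda}$, has bounded
derivatives, and is continuous in $F'$ and $\lambda$. Set
$$\tilde J=[\beta J'+(1-\beta)J],\qquad\tilde K=(1-\tilde JJ')K .$$
Since $(1-\tilde JJ')J'=\tilde J(1-\tilde JJ')$, the space $\tilde K$ is a
$\tilde J$-complex hyperplane. It is $\Ok$-close to $K$, and equal to $K$ on
$U_{3\lambda/2}$.

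By (L2), along $R-U_\lambda$ we have $TX=TR\oplus\tilde K$, with an angle
bounded from below. Define there a real linear map
$A:TX\to\C^3\otimes L^{\otimes k}$ by
$$A_{|TR}=0,\qquad A_{|\tilde K}=-(\nabla s')^\perp_{|\tilde K},$$
where $\perp$ denotes the component orthogonal to $s'$. This component
represents $df'$, up to the factor $|s'|$. So $A=\Ok$, and $A$ vanishes in
$U_{3\lambda/2}$. Extend it by $0$ to all of $R$.

Let $\kappa_0$ be the tubular radius given by (L1), and let
$\kappa=\min(\kappa_0,\lambda/3)$. For $v$ normal to $R$ at $x$, define
$\xi(\exp_xv)$ to be the parallel transport of $A_xv$, multiplied by a fixed
cut-off function of $|v|/\kappa$ which equals $1$ near $0$ and is supported
in $[0,1)$. Then $\xi=\Ok$, and $\xi$ vanishes on $U_\lambda$. Along $R$ we
have $\xi=0$ and $\nabla\xi=A$. Set $\tilde s=s'+\xi$.

By Lemma \ref{limits}, $\tilde s$ satisfies (T1)--(T3). Along $R$ we have
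$\tilde f=f'$ and $d\tilde f_{|\tilde K}=0$. As $\tilde K$ is complex, both
$\partial\tilde f$ and $\dbar\tilde f$ vanish on it. So the critical curve of
$\tilde f$ contains $R$. The two curves converge smoothly to the same limits,
so they are equal. This proves (K). The special points and cusps of
$\tilde f$ lie within $o(1)$ of $F'$, where $(\tilde s,\tilde J)=(s',J')$.
Hence the special set is $F'$, the cusps are zeros of
$\partial(\tilde\phi_{|R})$, and (H) holds with $\delta=\lambda$.

In the last situation of the statement, $df_{|K}=0$ along all of $R$. So $A$
vanishes in $U_{3\lambda/2}$ for any $\lambda$, and the construction still
applies. We have $(\tilde s,\tilde J)=(s,J')$ on $U_\lambda$, and
$\tilde J=J$ outside $U_{2\lambda}$ as well as outside $U_{2\delta_0}$. This
is (H) with $\delta=\min(\lambda,\delta_0)$. For $\lambda=2\delta_0$ we get
$\tilde J=J'$ everywhere, and so $A=0$.
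\end{proof}

The image $\tilde f(R)$ is symplectic. Indeed, it is holomorphic near the
cusps, and elsewhere the limits of $\tilde f_{|R}$ are holomorphic
immersions.

\section{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be the set of non-generic jets. By Lemma \ref{codim},
Proposition \ref{avoid} applies to it.

{\bf Existence.} Proposition \ref{avoid}, with $s_t=0$ and $J_t=J$, gives
uniformly generic sections. Proposition \ref{prepare} turns them into a path
of prepared pairs. Apply Proposition \ref{position}, and choose for each $k$
a value of $t$ at which (P) holds. Proposition \ref{correct} then gives all
the other conditions, without changing the map on the critical curve.

{\bf Uniqueness.} Let $s_0$ and $s_1$ define quasiholomorphic maps for $J_0$
and $J_1$. They are uniformly generic by Lemma \ref{limits}. Join them by a
regular family $s_t$: scale $s_0$ down to $0$, move from $J_0$ to $J_1$
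through compatible structures, and scale $0$ up to $s_1$.

Apply Proposition \ref{avoid}. The bounds on $v_t$ do not depend on
$\epsilon$, so for small $\epsilon$ the segments from $s_0$ to
$s_0+\epsilon v_0$ and from $s_1+\epsilon v_1$ to $s_1$ are uniformly
generic. Together with $s_t+\epsilon v_t$, they form a uniformly generic
regular family from $s_0$ to $s_1$.

Proposition \ref{prepare} gives a path of prepared pairs joining the two
given pairs. Proposition \ref{position} puts it in general position without
changing its ends. Apply Proposition \ref{correct} along this path, with one
small value of $\lambda$. The resulting family has all the required
properties, but its ends are the corrected versions of $s_0$ and $s_1$. By
the last part of Proposition \ref{correct}, increasing $\lambda$ joins each
of these to the given map. During this last deformation the critical curve
and its image do not move, so (P) continues to hold.
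\end{proof}

\end{document}
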